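# A short proof of the limit theorem for polynomials in high dimensional autocovariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee and Bose (2016) proved that every symmetric polynomial in the sample autocovariance matrices of a high dimensional moving average process has a limiting spectral distribution (LSD), and expressed its moments through free variables. Their proof rests on the asymptotic freeness of Wigner and non-random matrices. We give a short proof, under the same assumptions, which does not invoke that result. The innovation matrix is split into a creation part, an annihilation part and a negligible remainder. One application of the Cauchy–Schwarz inequality shows that the first two parts obey, in the limit, the rules that determine the moments of a free semi-circle variable. No partitions, graphs, cumulants or Gaussian comparison are needed.

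## 1. Introduction

Consider a sample of size $n$ from the $p$-dimensional moving average process MA($q$),

$$X_t=\sum_{j=0}^q\psi_j\varepsilon_{t-j}.\tag{1.1}$$

Here $q$ is fixed, the *coefficient matrices* $\psi_j$ are non-random and $p\times p$, and $\psi_0=I_p$. The dimension grows with the sample size, with $p/n\to y\in(0,\infty)$. The $\psi_j$ and $\varepsilon_t$ may depend on $n$. The *sample autocovariance matrices* are

$$\hat\Gamma_u=\frac1n\sum_{t=1}^{n-u}X_tX_{t+u}^*,\qquad u\ge0.\tag{1.2}$$

The empirical spectral distribution (ESD) of a Hermitian matrix is the uniform distribution on its eigenvalues, counted with multiplicity. An almost sure weak limit of ESDs is called the LSD.

The first results on these matrices treated one matrix at a time. For $q=0$, the LSD of $\hat\Gamma_0$ is the law of Marčenko and Pastur (1967), and that of $\hat\Gamma_u+\hat\Gamma_u^*$ was found by Jin et al. (2014). Liu, Aue and Paul (2015) allowed Hermitian, simultaneously diagonalizable coefficients. Bhattacharjee and Bose (2016, Theorem 3.1) removed this restriction and covered all symmetric polynomials in $\{\hat\Gamma_u,\hat\Gamma_u^*\}$. Theirs is the theorem proved here.

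Their proof approximates $\hat\Gamma_u$ by a more convenient matrix, embeds the innovations in a Wigner matrix, and quotes the asymptotic freeness of Wigner and non-random matrices. The approximation, a fourth moment estimate for traces and Carleman's condition are verified in a supplement.

The quoted result carries the main difficulty. It is due to Voiculescu (1991) for Gaussian entries and to Dykema (1993) for general entries with block diagonal non-random matrices. For arbitrary non-random matrices, the standard proofs classify the coincidences among the indices in an expanded trace, and then bound the sum of products of matrix entries attached to each class. See Anderson, Guionnet and Zeitouni (2010, Section 5.4) and Mingo and Speicher (2012, 2017). Another route compares with Gaussian matrices through cumulant expansions, as in Parraud and Schnelli (2022) and Brailovskaya and van Handel (2024). Speicher (2019) asked whether there is a simple proof.

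We instead let the innovation matrix act on random vectors that are sums of functions of a few innovations each. On such vectors, up to errors small in operator norm, it is the sum of two operators that satisfy the defining relation of free creation and annihilation operators (Lemma 4.2). The limit moments follow by cancelling adjacent pairs. Since the errors are small in norm, no variance estimate or factorization of expected traces is required. An exact formula for $\hat\Gamma_u$ replaces the approximation and the embedding, and a rank argument gives almost sure convergence.

Several ingredients are borrowed.

- The operator model of a semi-circle variable is due to Voiculescu (1985). The closest precedent for our method is the use of creation operators for Gaussian and bosonic matrices by Shlyakhtenko (1996, 1997).
- The three-part splitting is a form of the quantum decomposition described by Hora and Obata (2007). We apply it to the decomposition of Hoeffding (1948) and Efron and Stein (1981).
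- Norms of operators on low-order subspaces of Fock spaces are used by Bandeira et al. (2026) to prove matrix concentration inequalities. See also Heidary (2026).
- The rank argument is that of Guntuboyina and Leeb (2009).

Our contribution is to run the operator argument for arbitrary independent entries by means of the elementary inequality (4.5).

Section 2 recalls the little free probability that is needed. Section 3 states the theorem, and Section 4 contains all the proofs.

## 2. Notions needed from free probability

A non-commutative probability space $(\mathcal A,\varphi)$ is a unital algebra with a linear functional such that $\varphi(1)=1$. Unital subalgebras are *free* if $\varphi(b_1\cdots b_r)=0$ whenever each $b_i$ lies in one of them, neighbouring factors come from different ones, and every $\varphi(b_i)=0$. The joint moments of free subalgebras are determined by the restrictions of $\varphi$ to each of them. This follows from the definition by centring and induction; see Nica and Speicher (2006, Lecture 5).

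Let $U_0=1$, $U_1(z)=z$ and $U_{k+1}(z)=zU_k(z)-U_{k-1}(z)$. These are the orthogonal polynomials of the semi-circle law on $[-2,2]$. Hence $s$ is a *standard semi-circle variable* exactly when $\varphi(U_k(s))=0$ for all $k\ge1$. In that case these $U_k(s)$ span the centred polynomials in $s$.

## 3. Main result

The assumptions are those of Bhattacharjee and Bose (2016).

**(A1)** The coordinates $\varepsilon_{t,i}$ are independent, real or complex, with $E\varepsilon_{t,i}=0$ and $E|\varepsilon_{t,i}|^2=1$.

**(A2)** Either $\sup_{n,t,i}E|\varepsilon_{t,i}|^k<\infty$ for every $k$, or $|\varepsilon_{t,i}|\le\eta_n\sqrt n$ for all $t,i$, where $\eta_n\to0$.

**(A3)** The operator norms $\|\psi_j\|$ are bounded in $p$, and $p^{-1}\operatorname{Tr}$ of every polynomial in $\{\psi_j,\psi_j^*\}$ has a finite limit.

To describe the limit, let $s=s^*$ be a standard semi-circle variable, and let $s$, $\{a_j,a_j^*\}$ and $\{c_i:i\in\mathbb Z\}$ be free in $(\mathcal A,\varphi)$, with $c_i^*=c_{-i}$. For non-empty words, the moments of the last two families are

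$$\varphi\big(w(a_j,a_j^*)\big)=\frac{y}{1+y}\lim\frac1p\operatorname{Tr}w(\psi_j,\psi_j^*),\qquad \varphi(c_{i_1}\cdots c_{i_r})=\frac{\mathbf 1(i_1+\dots+i_r=0)}{1+y}.\tag{3.1}$$

Put

$$\gamma_{uq}=(1+y)\sum_{j,j'=0}^q a_j\,s\,c_{u+j-j'}\,s\,a_{j'}^*.\tag{3.2}$$

For a polynomial $\Pi$, write $\Pi(\hat\Gamma)=\Pi(\hat\Gamma_u,\hat\Gamma_u^*:u\ge0)$ and $\Pi(\gamma)=\Pi(\gamma_{uq},\gamma_{uq}^*:u\ge0)$. A constant term is read as a multiple of $\psi_0=I_p$ in the first and of $a_0$ in the second. We call $\Pi$ *symmetric* if $\Pi^*=\Pi$.

**Theorem 3.1.** *Let $X_t$ satisfy (1.1), let (A1)–(A3) hold, and let $p/n\to y\in(0,\infty)$. For every polynomial $\Pi$ and every $r\ge1$,*

$$\lim p^{-1}E\operatorname{Tr}\Pi(\hat\Gamma)^r=\beta_r:=y^{-1}(1+y)\,\varphi\big(\Pi(\gamma)^r\big).\tag{3.3}$$

*If $\Pi$ is symmetric, the ESD of $\Pi(\hat\Gamma)$ converges weakly, almost surely, to the unique distribution with moments $\{\beta_r\}$. This distribution has compact support.*

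**Remark 3.1.** In Bhattacharjee and Bose (2016), the subscript in (3.2) is printed as $j'-j+u$. Since (3.1) is unchanged under $c_i\mapsto c_{-i}$, that version describes the limit of $\hat\Gamma_u^*=n^{-1}\sum_tX_{t+u}X_t^*$. The two statements therefore differ only in the convention for the lag. With definition (1.2), the subscript must be $u+j-j'$. For example, if $q=1$ and $\psi_1=\mathrm iI_p$, then $p^{-1}E\operatorname{Tr}\hat\Gamma_1\to-\mathrm i$, whereas the printed subscript gives $\mathrm i$.

**Remark 3.2.** The original wording of (A3) is that the $\psi_j$ are "compactly supported". This can also be read as a condition on the limit alone: for some $K\ge1$, $\lim p^{-1}\operatorname{Tr}(\psi_j^*\psi_j)^k\le K^{2k}$ for all $j,k$. Theorem 3.1 remains true with this weaker condition in place of the norm bound. See Section 4.4.

## 4. Proofs

We first obtain two rules for a free semi-circle variable, and then the same two rules for a random matrix.

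### 4.1. Splitting a free semi-circle variable

The following lemma is standard. We include its proof for completeness.

**Lemma 4.1.** *Let $s$ be a standard semi-circle variable, free from a unital subalgebra $\mathcal D$. There is a unital algebra containing $\mathcal D$ and two elements $s^+,s^-$, with a linear functional $\omega$ equal to $\varphi$ on $\mathcal D$, such that*

$$s^-d\,s^+=\varphi(d),\qquad \omega(d\,s^+b)=\omega(b\,s^-d)=0\tag{4.1}$$

*for all $d\in\mathcal D$ and all $b$. Moreover, $\tilde s=s^++s^-$ satisfies*

$$\varphi(d_0sd_1\cdots sd_l)=\omega(d_0\tilde sd_1\cdots\tilde sd_l)\qquad\text{for all }d_0,\dots,d_l\in\mathcal D.$$

*Proof.* Take the algebra of linear maps on $\mathcal F=\mathcal D\oplus\mathcal D^{\otimes2}\oplus\cdots$, with algebraic sums and tensor products. Let $\mathcal D$ act by left multiplication on the first factor. For $\xi\in\mathcal F$, set $s^+\xi=1\otimes\xi$ and $s^-(d\otimes\xi)=\varphi(d)\xi$, and let $s^-$ vanish on the summand $\mathcal D$. Let $\omega(b)$ be $\varphi$ of the $\mathcal D$-component of $b1$. Then (4.1) is immediate.

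If $s^-\xi=0$, then $s^-s^+=1$ and the recursion for $U_k$ give $U_k(\tilde s)\xi=(s^+)^k\xi$. Now consider

$$b=d_0U_{k_1}(\tilde s)d_1\cdots U_{k_r}(\tilde s)d_r,$$

where $r\ge1$, all $k_i\ge1$, and $\varphi(d_i)=0$ for $0<i<r$. We have $s^-d_r1=0$, and $s^-d_is^+=0$ for $0<i<r$. Working from the right, we get $b1=d_0(s^+)^{k_1}d_1\cdots(s^+)^{k_r}d_r1$, so $\omega(b)=0$. Thus, under $\omega$, the variable $\tilde s$ is standard semi-circle and free from $\mathcal D$. Freeness determines the joint moments. ∎

### 4.2. Splitting a matrix with independent entries

Let $R=N^{-1/2}(x_{it})$ be a $p\times m$ matrix with $p,m\le N$. Suppose that the $x_{it}$ are independent, with mean $0$, $E|x_{it}|^2=1$ and $|x_{it}|\le\eta\sqrt N$. We regard $R$ as an operator between spaces of square integrable, vector-valued functions of the $x_{it}$, with $\langle g,h\rangle=E\,g^*h$ and the associated norm.

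For a position $e=(i,t)$, let $P_e$ integrate out $x_e$, and put $Q_e=I-P_e$. These are commuting orthogonal projections. They also commute with non-random matrices, and with multiplication by $x_f$ for $f\ne e$.

Let $\mathcal H_k$ be the linear span of the functions that depend on at most $k$ entries. We use this notation for vectors of any length. Then

$$\sum_e\|Q_eh\|^2\le k\|h\|^2\qquad\text{for }h\in\mathcal H_k.\tag{4.2}$$

Indeed, $h$ is the orthogonal sum of the functions $h_V=\prod_{e\in V}Q_e\prod_{e\notin V}P_e\,h$, over all sets $V$ of positions. The left side of (4.2) equals $\sum_V|V|\,\|h_V\|^2$, and $h_V=0$ when $|V|>k$.

Let $R_e$ be $R$ with all entries except the one at $e$ set to zero. Since $Ex_e=0$, we have $P_eR_eP_e=0$. Therefore

$$R=R^++R^-+R^0,\qquad R^+=\sum_eR_eP_e,\quad R^-=\sum_eP_eR_e,\quad R^0=\sum_eQ_eR_eQ_e.$$

Each part maps $\mathcal H_k$ into $\mathcal H_{k+1}$. The matrix $R^*$ is of the same kind as $R$, and the adjoint of $R^+$ is $(R^*)^-$. Also,

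$$E(R^+h)=0\ \text{ for all }h,\qquad R^-v=0\ \text{ for non-random }v.\tag{4.3}$$

This is the counterpart of the second rule in (4.1). Part (b) of the next lemma is the counterpart of the first.

**Lemma 4.2.** *Let $g,h\in\mathcal H_k$ have the appropriate lengths, and let $D$ be a non-random $p\times p$ matrix. Then*

(a) $|\langle g,R^0h\rangle|\le k\eta\,\|g\|\|h\|$;

(b) $\big|\langle R^+g,DR^+h\rangle-N^{-1}\operatorname{Tr}(D)\langle g,h\rangle\big|\le kN^{-1/2}\|D\|\,\|g\|\|h\|$.

*Proof.* (a) Since $\|R_e\|\le\eta$, the left side is at most $\eta\sum_e\|Q_eg\|\|Q_eh\|$. Apply the Cauchy–Schwarz inequality and (4.2).

(b) In coordinates,

$$\langle R^+g,DR^+h\rangle=\frac1N\sum_{i,t,i',t'}D_{ii'}\,\langle x_{it}P_{it}g_t,\;x_{i't'}P_{i't'}h_{t'}\rangle.\tag{4.4}$$

We claim that, for scalar functions $\xi,\zeta$ and any positions $e,f$,

$$\big|\langle x_eP_e\xi,\,x_fP_f\zeta\rangle-\mathbf 1(e=f)\langle\xi,\zeta\rangle\big|\le\|Q_f\xi\|\,\|Q_e\zeta\|.\tag{4.5}$$

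If $e=f$, the first inner product equals $\langle P_e\xi,P_e\zeta\rangle=\langle\xi,\zeta\rangle-\langle Q_e\xi,Q_e\zeta\rangle$, which gives (4.5). This also shows that $x_eP_e$ is a contraction.

If $e\ne f$, note that $Q_e$ fixes $x_eP_e\xi$ and $Q_f$ fixes $x_fP_f\zeta$. Insert these two projections and move each to the other side of the inner product. The result is $\langle x_eP_eQ_f\xi,\,x_fP_fQ_e\zeta\rangle$, and (4.5) follows by the contraction property.

Now use (4.5) in (4.4). The indicator terms add up to $N^{-1}\operatorname{Tr}(D)\langle g,h\rangle$. By the Cauchy–Schwarz inequality, the error is at most

$$\frac1N\Big(\sum_{i,t,i',t'}|D_{ii'}|^2\|Q_{i't'}g_t\|^2\Big)^{1/2}\Big(\sum_{i,t,i',t'}\|Q_{it}h_{t'}\|^2\Big)^{1/2}.$$

By (4.2) and $\sum_i|D_{ii'}|^2\le\|D\|^2$, the first sum is at most $k\|D\|^2\|g\|^2$. By (4.2), the second is at most $pk\|h\|^2$. Since $p\le N$, this proves (b). ∎

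Suppose now that $N\to\infty$, $\eta\to0$ and $\|D\|=O(1)$. Then, in operator norm on each fixed $\mathcal H_k$,

$$R^0=o(1),\qquad (R^*)^-DR^+=N^{-1}\operatorname{Tr}(D)\,I+o(1),\qquad R^\pm=O(1).\tag{4.6}$$

The first two statements follow from the lemma with $k+2$ in place of $k$, because these operators map $\mathcal H_k$ into $\mathcal H_{k+2}$. Part (b) with $D=I$ and $g=h$ bounds $R^+$, and likewise $(R^*)^+$. The identity $\|R^-h\|^2=\langle(R^*)^+R^-h,h\rangle$ then bounds $R^-$.

### 4.3. Proof of Theorem 3.1

**Step 1: Reduction to words.** Let $m=n+q$ and $N=p+m$, and let $S=N^{-1/2}(\varepsilon_{1-q},\dots,\varepsilon_n)$. Let $\delta_{1-q},\dots,\delta_n$ be the standard basis of $\mathbb C^m$. Substituting (1.1) in (1.2) gives the exact formula

$$\hat\Gamma_u=\frac Nn\sum_{j,j'=0}^q\psi_j\,S\,T_{ujj'}\,S^*\psi_{j'}^*,\qquad T_{ujj'}=\sum_{t=1}^{n-u}\delta_{t-j}\delta_{t+u-j'}^*.\tag{4.7}$$

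The matrix $T_{ujj'}$ has norm at most $1$. It shifts all but $O(1)$ of the basis vectors by $u+j-j'$ places and kills the others. So a fixed word in these matrices and their adjoints has trace $n+O(1)$ if its shifts add up to zero, and trace $0$ otherwise.

Match $\psi_j$ with $a_j$, $T_{ujj'}$ with $c_{u+j-j'}$, and adjoints with adjoints. Let $D$ be a non-empty word in the $\psi$'s and their adjoints (a $\psi$-word), or in the $T$'s and their adjoints (a $T$-word). Let $d$ be the matching word in $\mathcal A$. Since $p/N\to y/(1+y)$ and $n/N\to1/(1+y)$, (3.1) gives

$$\|D\|=O(1),\qquad N^{-1}\operatorname{Tr}D\to\varphi(d).\tag{4.8}$$

Compare (4.7) with (3.2) and expand $\Pi^r$. To prove (3.3), it is enough to show that

$$N^{-1}E\operatorname{Tr}(D_0S_1D_1\cdots S_lD_l)\to\varphi(d_0sd_1\cdots sd_l)\tag{4.9}$$

for even $l\ge0$. Here $S_i=S$ and $D_i$ is a $T$-word for odd $i$, while $S_i=S^*$ and $D_i$ is a $\psi$-word for even $i$.

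**Step 2: Bounded entries.** In proving (4.9), we may assume the second alternative of (A2). Indeed, under the first alternative, each coordinate $\varepsilon$ satisfies

$$E|\varepsilon|^k\mathbf 1(|\varepsilon|>n^{1/4})\le n^{-L}E|\varepsilon|^{k+4L}=O(n^{-L})\qquad\text{for all }k,L.$$

Let $\varepsilon'$ be $\varepsilon\mathbf 1(|\varepsilon|\le n^{1/4})$, centred and scaled to variance $1$. Then $|\varepsilon'|\le2n^{1/4}$ for large $n$, and $E|\varepsilon-\varepsilon'|^k=O(n^{-L})$ for all $k,L$, uniformly over the coordinates.

The left side of (4.9) is a sum of at most $N^{2l+1}$ terms. Each is a bounded constant times the expectation of a product of $l$ coordinates or their conjugates. By Hölder's inequality, replacing every $\varepsilon$ by $\varepsilon'$ changes the sum by $o(1)$.

Thus (4.3) and (4.6) apply to $R=S$ and to $R=S^*$.

**Step 3: Cancellation.** Let $v_1,\dots,v_p\in\mathcal H_0$ be the standard basis of $\mathbb C^p$. For an operator $M$, put

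$$\omega_n(M)=N^{-1}\sum_{i=1}^p\langle v_i,Mv_i\rangle.$$

If $M$ is a random matrix, this equals $N^{-1}E\operatorname{Tr}M$.

Substitute $S_i=S_i^++S_i^-+S_i^0$ in (4.9). When the resulting products act on $v_1,\dots,v_p$, all intermediate vectors lie in $\mathcal H_l$. So, by (4.6), every term containing some $S_i^0$ tends to zero. Apply Lemma 4.1 to the unital algebra $\mathcal D$ generated by the $a_j,a_j^*,c_i$, which is free from $s$. It remains to show that, for all signs $\sigma_1,\dots,\sigma_l\in\{+,-\}$,

$$\omega_n(D_0S_1^{\sigma_1}D_1\cdots S_l^{\sigma_l}D_l)\to\omega(d_0s^{\sigma_1}d_1\cdots s^{\sigma_l}d_l).\tag{4.10}$$

We use induction on $l$. The case $l=0$ is (4.8). If $\sigma_1=+$ or $\sigma_l=-$, both sides are zero, by (4.3) and (4.1).

Otherwise, $\sigma_i=-$ and $\sigma_{i+1}=+$ for some $i$. Since $S_i=S_{i+1}^*$, (4.6) and (4.8) let us replace $S_i^-D_iS_{i+1}^+$ by the scalar $\varphi(d_i)$, at a cost of $o(1)$. On the right, $s^-d_is^+$ equals the same scalar. The neighbours $D_{i-1}$ and $D_{i+1}$ are words of the same kind and merge into one. This leaves an instance of (4.10) with $l-2$ in place of $l$.

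Hence (4.10), (4.9) and (3.3) hold.

**Step 4: The limit distribution.** Let $K\ge1$ bound all $\|\psi_j\|$. By (3.1), the words $d$ in (4.8) satisfy $|\varphi(d)|\le K^{|d|}$, where $|d|$ is the length. By Step 3, the right side of (4.10) is either zero or a product of such values, in which each letter is used once. Summing over the $2^l$ choices of signs, every word $w$ on the right side of (4.9) satisfies $|\varphi(w)|\le(2K)^{|w|}$. Since $\Pi(\gamma)$ is a fixed linear combination of such words, $|\beta_r|\le C^r$ for some $C$.

Now let $\Pi$ be symmetric, and let $F_n$ be the distribution function of the ESD of $\Pi(\hat\Gamma)$. By (3.3), the moments of $EF_n$ converge to $\{\beta_r\}$. By the method of moments, $EF_n$ converges weakly to the unique distribution $F$ with these moments, and $F$ is supported in $[-C,C]$.

**Step 5: Almost sure convergence.** We use two standard inequalities.

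- If two Hermitian $p\times p$ matrices differ by a matrix of rank $\rho$, their empirical spectral distribution functions differ by at most $\rho/p$ everywhere (Bai and Silverstein, 2010, Theorem A.43).
- If $Y$ is a function of $m$ independent random vectors, and changing any one of them changes $Y$ by at most $b$, then $P(|Y-EY|\ge\theta)\le2\exp\{-2\theta^2/(mb^2)\}$ (McDiarmid, 1989).

Changing one $\varepsilon_t$ changes $S$ by a matrix of rank at most one. By (4.7) and telescoping, it changes $\Pi(\hat\Gamma)$ by a matrix of rank at most $\rho$, where $\rho$ depends only on $\Pi$ and $q$. Hence, for real $z$ and $\theta>0$,

$$P\big(|F_n(z)-EF_n(z)|\ge\theta\big)\le2\exp\{-2\theta^2p^2/(m\rho^2)\}.$$

This is summable in $n$. By the Borel–Cantelli lemma, almost surely $F_n(z)\to F(z)$ for all $z$ in a countable dense set of continuity points of $F$. The theorem is proved. ∎

### 4.4. Proof of Remark 3.2

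Pad all matrices with zeros to order $N$, and for even $r$ put $\|M\|_r^r=N^{-1}E\operatorname{Tr}(M^*M)^{r/2}$. Hölder's inequality for these norms states that

$$|N^{-1}E\operatorname{Tr}(M_1\cdots M_l)|\le\prod_i\|M_i\|_r\qquad\text{for }r\ge l.$$

Let $\psi_j'$ be $\psi_j$ with its singular values capped at $2K$. For every $k\ge r/2$,

$$\limsup\|\psi_j-\psi_j'\|_r^r\le(2K)^{r-2k}K^{2k}=(2K)^r4^{-k}.$$

Letting $k\to\infty$ gives $\|\psi_j-\psi_j'\|_r\to0$. So the $\psi_j'$ satisfy (A3), with the same limits (3.1).

The truncation in Step 2 and the bounds (4.6) give $\|S\|_r=O(1)$. By Hölder's inequality, replacing $\psi_j$ by $\psi_j'$ changes the left side of (4.9) by $o(1)$. Hence (3.3) holds. Step 4 applies with $2K$ in place of $K$, and Step 5 uses no norm bound. ∎
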